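\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dt}{\,\textup{d}t}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[A short proof for the Westervelt--hyperbolic Pennes system]{A short proof of global existence and exponential decay for the Westervelt--hyperbolic Pennes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Westervelt equation coupled to the hyperbolic Pennes equation, a model for the heating of tissue by ultrasound. Benabbas and Said-Houari proved that the solution is global and decays exponentially if the data are small in a lower-order norm, however large they are in a higher-order one. We obtain this theorem from a single contraction argument on the half-line. The ingredients are one estimate for a scalar damped oscillator and one product estimate. No local existence theory or nonlinear energy identity is needed. The proof also gives the smallness threshold as an explicit power of the higher-order norm, with constants that do not depend on the data.
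\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
An ultrasonic wave heats the tissue through which it travels, and the heating changes the speed of sound. The Westervelt--Pennes--Cattaneo model of this interaction is
\begin{subequations}\label{system}
\begin{equation}\label{equations}
\left\{
\begin{aligned}
&p_{tt}-h(\Theta)\Delta p-b\Delta p_t=k(\Theta)(p^2)_{tt},\\
&\tau m\Theta_{tt}+(m+\tau\ell)\Theta_t+\ell\Theta-\kappa\Delta\Theta=\gamma p_t^2+\tau\gamma\,(p_t^2)_t
\end{aligned}
\right.
\end{equation}
in $\Om\times(0,T)$, together with
\begin{equation}\label{data}
p|_{\partial\Om}=\Theta|_{\partial\Om}=0,\qquad (p,p_t,\Theta,\Theta_t)|_{t=0}=(p_0,p_1,\Theta_0,\Theta_1).
\end{equation}
\end{subequations}
The unknowns are the acoustic pressure $p$ and the deviation $\Theta$ of the temperature from its ambient value. The function $h$ is the squared speed of sound, and in the physical model $k$ is a constant multiple of $1/h$. The positive constants $b$, $m$, $\ell$, $\kappa$, $\gamma$ measure sound diffusivity, heat capacity, blood perfusion, heat conduction and acoustic absorption, and $\tau>0$ is the relaxation time in Cattaneo's law. See \cite{BS24} for the derivation.

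\subsection{Related literature}
At constant temperature, global existence and exponential decay for small data are due to Kaltenbacher and Lasiecka \cite{KL}. Meyer and Wilke treated the Westervelt and Kuznetsov equations by maximal parabolic regularity \cite{MW11,MW13}. Boudjeriou and Winkler \cite{BW} have recently obtained global solutions of these equations under smallness conditions in first-order Sobolev spaces.

For $\tau=0$, Nikoli\'c and Said-Houari proved local and global well-posedness by energy estimates \cite{NS1,NS2}. The system is then parabolic, and Wilke \cite{W} weakened the assumptions on the data by means of maximal regularity.

For $\tau>0$ the temperature equation has no smoothing effect. Benabbas and Said-Houari established local well-posedness in \cite{BS23}. In \cite[Theorems 3.1 and 3.2]{BS24} they proved global existence and decay with smallness required only in a lower-order norm, a type of hypothesis used earlier for the Jordan--Moore--Gibson--Thompson equation in \cite{BCL}. Theirs is the only previous proof known to us. It combines twelve energy identities with a continuation argument. It also needs an extension of the local theory of \cite{BS23} to data with large higher-order norm, which is stated in \cite[Theorem 2.1]{BS24}.

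\subsection{Main contributions}
We give a short, self-contained proof of both theorems of \cite{BS24}. It rests on three observations.
\begin{enumerate}
\item[1.] In the linearized system, the Fourier coefficients of $\Theta$ and of $p_t$ are damped oscillators. One scalar inequality covers both equations at both levels of regularity.
\item[2.] The entire nonlinearity is a single product $A(a)v$ with $A(0)=0$. At both levels, the factor $A(a)$ is controlled by the $L^4$ norms of $a$ and its first derivatives.
\item[3.] Divide the lower and the higher norm by their respective initial bounds, and take the maximum. In the resulting norm the data have size one, and interpolation makes the Lipschitz constant of the nonlinearity small.
\end{enumerate}
The ideas taken from earlier work are identified in Section \ref{discussion}.

\subsection{Outline of the presentation}
Section \ref{problem} fixes the setting and Section \ref{results} states the theorems. The linear estimate and the product estimate are proved in Section \ref{energy}, and the contraction argument follows in Section \ref{global}.

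\section{Statement of the problem}\label{problem}
Put $h_0=h(0)$ and, for $u=(p,\Theta)$,
\[
Lu=\begin{pmatrix}p_{tt}-h_0\Delta p-b\Delta p_t\\ \tau m\Theta_{tt}+(m+\tau\ell)\Theta_t+\ell\Theta-\kappa\Delta\Theta\end{pmatrix},
\qquad
\begin{aligned}a_u&=(p,\,p_t,\,\Theta),\\ v_u&=(p_{tt},\,p_t,\,\Delta p).\end{aligned}
\]
Then \eqref{equations} reads
\begin{equation}\label{abstract}
Lu=N(u):=A(a_u)v_u,\qquad
A(\xi)=\begin{pmatrix}2k(\xi_3)\xi_1&2k(\xi_3)\xi_2&h(\xi_3)-h_0\\ 2\tau\gamma\xi_2&\gamma\xi_2&0\end{pmatrix}.
\end{equation}
Note that $a_u$ and $v_u$ are linear in $u$, and that $A(0)=0$.

\medskip
\noindent\textbf{Notation.}
The domain $\Om\subset\R^d$, $d\le3$, is bounded and of class $C^3$, and $0<T\le\infty$. We write $H^0=L^2(\Om)$ and $H^{-1}=(H^1_0(\Om))'$, and we abbreviate $L^q(0,T;Z)$ to $L^qZ$. The constants $C$, and those hidden in $\lesssim$, depend only on $\Om$ and the coefficients of \eqref{equations}. They never depend on $T$, on the data, or on the numbers $\eta_0$, $M_0$, $\delta$ introduced below.

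\begin{assumption}\label{A1}
The functions $h$ and $k$ belong to $C^2(\R)$, and $h_0>0$.
\end{assumption}

\begin{assumption}\label{A2}
The data satisfy
\begin{equation}\label{regularity}
p_0\in H^3\cap H^1_0,\qquad p_1,\Theta_0\in H^2\cap H^1_0,\qquad \Theta_1\in H^1_0.
\end{equation}
Moreover, $1-2k(\Theta_0)p_0$ has no zero in $\overline\Om$, and the function $p_2$ defined by
\begin{equation}\label{p2}
(1-2k(\Theta_0)p_0)\,p_2=h(\Theta_0)\Delta p_0+b\Delta p_1+2k(\Theta_0)p_1^2
\end{equation}
belongs to $H^1_0$.
\end{assumption}

Equation \eqref{p2} is the pressure equation at $t=0$, which is also how $p_2$ is defined in \cite{BS24} (the last factor $2$ is missing from the formula printed there). Both assumptions follow from their counterparts in \cite{BS24}. We use the solution class of that paper, $X(T)=X_p\times X_\Theta$, where
\begin{align*}
X_p&=\{p\in L^\infty(H^3\cap H^1_0):\ p_t\in L^\infty(H^2\cap H^1_0)\cap L^2H^3,\\
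&\hspace{4.05cm} p_{tt}\in L^\infty H^1_0\cap L^2H^2,\ \ p_{ttt}\in L^2L^2\},\\
X_\Theta&=\{\Theta\in L^\infty(H^2\cap H^1_0):\ \Theta_t\in L^\infty H^1_0,\ \ \Theta_{tt}\in L^\infty L^2\}.
\end{align*}

\section{Main results}\label{results}
The lower-order energy ($s=0$) and the higher-order energy ($s=1$) are
\[
E_s[u]=\|p\|_{H^{s+2}}^2+\|p_t\|_{H^{s+1}}^2+\|p_{tt}\|_{H^s}^2+\|\Theta\|_{H^{s+1}}^2+\|\Theta_t\|_{H^s}^2.
\]
We denote by $E_s^0$ the same expression evaluated at $(p_0,p_1,p_2,\Theta_0,\Theta_1)$. With $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$, we fix
\begin{equation}\label{omega}
\omega=\frac16\min\Big\{b\lambda_1,\ \frac{h_0}{b},\ \frac1\tau,\ \frac{\ell+\kappa\lambda_1}{m+\tau\ell}\Big\}.
\end{equation}

\begin{theorem}[\textbf{Global existence}]\label{T1}
Let Assumption \ref{A1} hold. There is $\delta>0$, depending only on $\Om$ and the coefficients, with the following property. Suppose that the data satisfy Assumption \ref{A2} and that, for some $\eta_0,M_0>0$,
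\begin{equation}\label{small}
E_0^0\le\eta_0,\qquad E_1^0\le M_0,\qquad \eta_0^{1-d/4}M_0^{d/4}\le\delta^2.
\end{equation}
Then \eqref{system} has a solution $u\in X(\infty)$, and for every $T\le\infty$ it is the only solution in $X(T)$. For all $t\ge0$ it satisfies $1-2k(\Theta)p\ge\frac12$ and
\[
E_0[u](t)\le C\eta_0,\qquad E_1[u](t)\le CM_0.
\]
\end{theorem}

\begin{theorem}[\textbf{Decay rate}]\label{T2}
The solution in Theorem \ref{T1} satisfies
\[
E_0[u](t)\le C\eta_0\,e^{-2\omega t},\qquad E_1[u](t)\le CM_0\,e^{-2\omega t},\qquad t\ge0.
\]
\end{theorem}

\subsection{Discussion of the main results}\label{discussion}
\begin{enumerate}
\item[1.] For arbitrary $M_0$, the last condition in \eqref{small} holds as soon as
\[
\eta_0\le\delta^{8/(4-d)}M_0^{-d/(4-d)}.
\]
Hence the theorems above contain \cite[Theorems 3.1 and 3.2]{BS24}. The growth conditions on $h$ assumed there and the hypothesis $p_1\in H^3$ are not needed.
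\item[2.] Several ideas in the proof are borrowed. The splitting of $h$, and the use of interpolation to extract a small factor, come from \cite{BS24}; see also \cite{BCL}. Solving directly in exponentially weighted spaces on the half-line follows the parabolic theory in \cite{MW13} and \cite[Section 5]{W}. Fixed-point sets with separate bounds for lower and higher energies occur, for instance, in \cite{KT}. The norms \eqref{J} are instances of Peetre's $J$-functional \cite[Chapter 3]{BL}. The substitution in Lemma \ref{oscillator} is classical for damped waves \cite[Chapter IV]{Te}.
\end{enumerate}

\subsection{Some useful inequalities}
We use the following textbook facts. Since $d\le3$, we have $H^1\hookrightarrow L^4$ and $W^{1,4}\hookrightarrow C(\overline\Om)$, as well as Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|w\|_{L^4}\lesssim\|w\|_{L^2}^{1-d/4}\|w\|_{H^1}^{d/4},\qquad w\in H^1.
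\end{equation}
Elliptic regularity \cite[Section 6.3]{Ev} gives
\begin{equation}\label{elliptic}
\|w\|_{H^{s+2}}\lesssim\|\Delta w\|_{H^s}\qquad\text{if } w\in H^1_0,\ \Delta w\in H^s,\ s=0,1.
\end{equation}
Finally, let $(e_j)$ be an orthonormal basis of $L^2$ consisting of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$, and put $\hat w_j=\langle w,e_j\rangle$. For $r=-1,0,1,2$, the quantity $(\sum_j\lambda_j^r\hat w_j^2)^{1/2}$ is an equivalent norm on $H^{-1}$, $L^2$, $H^1_0$, $H^2\cap H^1_0$, respectively.

\section{Energy analysis}\label{energy}
From now on $s\in\{0,1\}$, and the two values are treated simultaneously.

\subsection{Weighted norms}
Write $\|w\|_{L^q_\omega Z}=\|e^{\omega t}w\|_{L^qZ}$. On $(0,T)$ we measure sources, solutions and coefficients, respectively, by
\begin{align*}
\|G\|_{F_s}&=\|G\|_{L^2_\omega H^s}+\|G_t\|_{L^2_\omega H^{s-1}},\\
\|u\|_{Y_s}&=\esssup_{0<t<T}\,e^{\omega t}E_s[u](t)^{1/2}+\|v_u\|_{F_s},\\
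[a]&=\esssup_{0<t<T}\big(\|a(t)\|_{W^{1,4}}+\|\partial_ta(t)\|_{L^4}\big).
\end{align*}
Let $\mathcal F$ be the Banach space of pairs $G=(f,g)$ with $\|G\|_{F_1}<\infty$ and $g\in L^2H^1_0$. It embeds continuously into the bounded continuous $L^2$-valued functions on $[0,T)$, and $\|G\|_{F_0}\lesssim\|G\|_{F_1}$.

The $H^s$ norms of $a_u$, $\nabla a_u$ and $\partial_ta_u$ are at most $CE_s[u]^{1/2}$. Therefore \eqref{lady} gives
\begin{equation}\label{interpolation}
[a_u]\lesssim\|u\|_{Y_0}^{1-d/4}\|u\|_{Y_1}^{d/4}.
\end{equation}

\subsection{The linear bioheat and pressure equations}

\begin{proposition}\label{linear}
Assume \eqref{regularity}, and let $G=(f,g)\in\mathcal F$ be such that
\[
h_0\Delta p_0+b\Delta p_1+f(0)\in H^1_0.
\]
Then $Lu=G$ has exactly one solution $u\in X(T)$ satisfying \eqref{data}. The function displayed above equals $p_{tt}(0)$, the energies $E_s[u]$ are continuous in $t$, and
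\begin{equation}\label{linest}
\|u\|_{Y_s}\lesssim E_s[u](0)^{1/2}+\|G\|_{F_s}.
\end{equation}
\end{proposition}

We deduce the proposition from a scalar inequality.

\begin{lemma}\label{oscillator}
Let $\mu\ge6\omega$ and $\nu\ge4\omega\mu$. If $y''+\mu y'+\nu y=\phi$ with $e^{\omega t}\phi\in L^2(0,T)$, then
\begin{multline*}
\sup_{0\le t<T}e^{2\omega t}\big(|y'|^2+\nu y^2\big)+\int_0^Te^{2\omega t}\big(\mu|y'|^2+\nu y^2\big)\dt\\
\lesssim |y'(0)|^2+\nu y(0)^2+\frac1\mu\int_0^Te^{2\omega t}\phi^2\dt,
\end{multline*}
with a constant that depends only on $\omega$.
\end{lemma}

\begin{proof}
Put $z=y'+2\omega y$ and $\sigma=\nu-2\omega(\mu-2\omega)\in[\nu/2,\nu]$. The equation becomes $z'+(\mu-2\omega)z+\sigma y=\phi$, so $W=z^2+\sigma y^2$ satisfies
\[
W'+2\omega W+(2\mu-6\omega)z^2+2\omega\sigma y^2=2\phi z\le\frac\mu2z^2+\frac2\mu\phi^2.
\]
Hence $W'+2\omega W+\frac\mu2z^2+\omega\nu y^2\le\frac2\mu\phi^2$. Multiplying by $e^{2\omega t}$ and integrating gives the claim with $z$ in place of $y'$. The two can be interchanged on both sides, because
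\[
6\omega(z-y')^2\le\mu(z-y')^2=4\omega^2\mu y^2\le\omega\nu y^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Pairing $Lu=G$ with $e_j$ gives linear ordinary differential equations which, together with \eqref{data}, determine $\hat p_j$ and $\hat\Theta_j$. This proves uniqueness. For existence, define $\hat p_j$ and $\hat\Theta_j$ by these equations. Then $\hat p_j''(0)$ is the $j$th coefficient of $h_0\Delta p_0+b\Delta p_1+f(0)$. Let $R_s$ be the right-hand side of \eqref{linest}, computed with this value of $p_{tt}(0)$.

Since $\hat f_j\in H^1(0,T)$, the equation for $\hat p_j$ may be differentiated once. By \eqref{omega}, Lemma \ref{oscillator} applies to both of the following:
\begin{align*}
y&=\hat\Theta_j,&\mu&=\frac{m+\tau\ell}{\tau m},&\nu&=\frac{\ell+\kappa\lambda_j}{\tau m},&\phi&=\frac{\hat g_j}{\tau m};\\
y&=\hat p_j',&\mu&=b\lambda_j,&\nu&=h_0\lambda_j,&\phi&=\hat f_j'.
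\end{align*}
Multiply the resulting inequalities by $\lambda_j^s$ and sum over $j$. The source terms add up to at most $C\|g\|^2_{L^2_\omega H^s}+C\|f_t\|^2_{L^2_\omega H^{s-1}}$. Therefore
\begin{equation}\label{modes}
\|(p_t,\Theta)\|_{L^\infty_\omega H^{s+1}}+\|(p_{tt},\Theta_t)\|_{L^\infty_\omega H^s}+\|(p_t,p_{tt})\|_{L^2_\omega H^{s+1}}\lesssim R_s.
\end{equation}
The suprema in $t$ were taken before summing, so the eigenfunction series converge in these norms. Thus $(p_t,\Theta)$ is continuous in $H^2\cap H^1_0$, $(p_{tt},\Theta_t)$ is continuous in $H^1_0$, and $p=p_0+\int_0^tp_t$ and $\Theta$ solve the problem.

The remaining bounds are read off from the equations. First, \eqref{modes} gives
\[
\|p_{ttt}\|_{L^2_\omega H^{s-1}}=\|f_t+h_0\Delta p_t+b\Delta p_{tt}\|_{L^2_\omega H^{s-1}}\lesssim R_s.
\]
Next, $b(\Delta p)_t+h_0\Delta p=p_{tt}-f$, and so
\[
\Delta p(t)=e^{-h_0t/b}\Delta p_0+\frac1b\int_0^te^{-h_0(t-r)/b}(p_{tt}-f)(r)\,\textup{d}r.
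\]
In particular, $\Delta p$ is continuous in $H^1$. The kernel $e^{-(h_0/b-\omega)t}$ belongs to $L^1(0,\infty)\cap L^2(0,\infty)$, so Young's convolution inequality bounds $\Delta p$ by $CR_s$ in $L^2_\omega H^s\cap L^\infty_\omega H^s$. The equation then bounds $\Delta p_t$ by $CR_s$ in $L^2_\omega H^s$. Together with \eqref{elliptic} and \eqref{modes}, this proves \eqref{linest} and $p\in X_p$. Finally, $g\in L^\infty L^2$, so the bioheat equation gives $\Theta_{tt}\in L^\infty L^2$.
\end{proof}

\subsection{The nonlinear terms}

\begin{proposition}\label{product}
Let $a$, $\tilde a$, $v$ be $\R^3$-valued functions on $\Om\times(0,T)$ with $[a]\le1$, $[\tilde a]\le1$ and $\|v\|_{F_1}<\infty$. Then
\[
\|(A(a)-A(\tilde a))v\|_{F_s}\lesssim[a-\tilde a]\,\|v\|_{F_s}.
\]
In particular, $\|A(a)v\|_{F_s}\lesssim[a]\,\|v\|_{F_s}$, and $A(a)v\in\mathcal F$ if $a$ vanishes on $\partial\Om$.
\end{proposition}

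\begin{proof}
Put $B=A(a)-A(\tilde a)$. The values of $a$ and $\tilde a$ lie in a fixed ball of $\R^3$, on which $A$ and $A'$ are bounded and Lipschitz by Assumption \ref{A1}. For any first derivative $\partial$ in space or time,
\[
\partial B=A'(a)\,\partial(a-\tilde a)+(A'(a)-A'(\tilde a))\,\partial\tilde a.
\]
Since $W^{1,4}\hookrightarrow L^\infty$, it follows that $[B]\lesssim[a-\tilde a]$.

At almost every time, we claim that
\begin{gather*}
\|Bv\|_{H^s}\lesssim\|B\|_{W^{1,4}}\|v\|_{H^s},\\
\|Bv_t\|_{H^{s-1}}\lesssim\|B\|_{W^{1,4}}\|v_t\|_{H^{s-1}},\qquad
\|B_tv\|_{H^{s-1}}\lesssim\|B_t\|_{L^4}\|v\|_{H^s}.
\end{gather*}
The bounds in $L^2$ and $H^1$ follow from H\"older's inequality, $W^{1,4}\hookrightarrow L^\infty$ and $H^1\hookrightarrow L^4$. They show that multiplication by a function in $W^{1,4}$ maps $H^1_0$ to $H^1_0$, and that multiplication by a function in $L^4$ maps $H^1_0$ to $L^2$. The two bounds in $H^{-1}$ are the duals of these statements.

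As $(Bv)_t=Bv_t+B_tv$, we obtain $\|Bv\|_{F_s}\lesssim[B]\,\|v\|_{F_s}$. The last two assertions follow from $A(0)=0$.
\end{proof}

\section{Global well-posedness and exponential decay}\label{global}
We combine the two levels of regularity by setting
\begin{equation}\label{J}
\|G\|_F=\max\Big\{\frac{\|G\|_{F_0}}{\sqrt{\eta_0}},\frac{\|G\|_{F_1}}{\sqrt{M_0}}\Big\},\qquad
\|u\|_Y=\max\Big\{\frac{\|u\|_{Y_0}}{\sqrt{\eta_0}},\frac{\|u\|_{Y_1}}{\sqrt{M_0}}\Big\}.
\end{equation}
The first of these is an equivalent norm on $\mathcal F$. Propositions \ref{linear} and \ref{product} hold for each $s$, so their estimates pass to the norms \eqref{J} with the same constants. On the other hand, \eqref{interpolation} and \eqref{small} give the small factor
\begin{equation}\label{gain}
[a_u]\lesssim\delta\,\|u\|_Y.
\end{equation}
Let $u,\tilde u\in X(T)$ have finite $Y$-norms and satisfy $[a_u],[a_{\tilde u}]\le1$. Applying Proposition \ref{product} to
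\[
N(u)-N(\tilde u)=A(a_{\tilde u})v_{u-\tilde u}+(A(a_u)-A(a_{\tilde u}))v_u,
\]
and \eqref{gain} to $u-\tilde u$, we find
\begin{equation}\label{lipschitz}
\|N(u)-N(\tilde u)\|_F\lesssim\big([a_{\tilde u}]+\delta\|u\|_Y\big)\|u-\tilde u\|_Y.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
We take $\delta$ so small that $C\delta\le\frac12$ for each of the finitely many constants $C$ that occur below.

\medskip
\noindent\emph{Existence.}
Let $T=\infty$. We look for the source $G=Lu$. Put $a^0=(p_0,p_1,\Theta_0)$, $v^0=(p_2,p_1,\Delta p_0)$ and
\[
\mathcal B=\{G\in\mathcal F:\ \|G\|_F\le1,\ G(0)=A(a^0)v^0\}.
\]
This is a closed subset of $\mathcal F$. To see that it is not empty, regard $a^0$ as constant in time. By \eqref{lady} and \eqref{small}, we have $[a^0]\lesssim\delta$ and $\|e^{-2\omega t}v^0\|_F\lesssim1$. Hence $e^{-2\omega t}A(a^0)v^0\in\mathcal B$ by Proposition \ref{product}.

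For $G=(f,g)\in\mathcal B$, the definition \eqref{p2} says precisely that
\[
h_0\Delta p_0+b\Delta p_1+f(0)=p_2\in H^1_0.
\]
Proposition \ref{linear} therefore provides a solution $u=SG$ of $Lu=G$ and \eqref{data}, with $p_{tt}(0)=p_2$. The difference of two such solutions has zero initial energy. Thus \eqref{linest} gives
\begin{equation}\label{S}
\|SG\|_Y\lesssim1,\qquad\|SG-S\tilde G\|_Y\lesssim\|G-\tilde G\|_F\qquad(G,\tilde G\in\mathcal B).
\end{equation}
In particular $[a_{SG}]\lesssim\delta$, by \eqref{gain}. Using \eqref{lipschitz} first with $\tilde u=0$ and then with $\tilde u=S\tilde G$, we get
\[
\|N(SG)\|_F\lesssim\delta,\qquad\|N(SG)-N(S\tilde G)\|_F\lesssim\delta\,\|G-\tilde G\|_F.
\]
Moreover, $N(SG)$ belongs to $\mathcal F$ and equals $A(a^0)v^0$ at $t=0$. So $G\mapsto N(SG)$ is a contraction of $\mathcal B$ into itself.

Let $G$ be its fixed point. Then $u=SG\in X(\infty)$ solves \eqref{system}. The bounds on $E_0[u]$ and $E_1[u]$ follow from \eqref{S}, and $1-2k(\Theta)p\ge\frac12$ because $|p|+|\Theta|\lesssim[a_u]\lesssim\delta$.

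\medskip
\noindent\emph{Uniqueness.}
It suffices to consider $T<\infty$. Let $\tilde u=(\tilde p,\tilde\Theta)\in X(T)$ be any solution of \eqref{system}, so that $\|\tilde u\|_Y<\infty$. By the definition of $X(T)$, the functions $a_{\tilde u}$, $\nabla a_{\tilde u}$ and $\partial_ta_{\tilde u}$ belong to $L^\infty H^1\cap H^1(0,T;L^2)$. By \eqref{lady}, they are continuous in $L^4$. Every term of the pressure equation is continuous in $L^2$, and so \eqref{p2} gives $\tilde p_{tt}(0)=p_2$. Hence $u-\tilde u$ has zero initial energy, and the continuous function
\[
\varphi(t)=\|a_{u-\tilde u}(t)\|_{W^{1,4}}+\|\partial_ta_{u-\tilde u}(t)\|_{L^4}
\]
vanishes at $t=0$.

Let $T_*\in(0,T]$ be maximal with $\varphi\le\delta$ on $[0,T_*]$. On $(0,T_*)$ we have $[a_{\tilde u}]\le[a_u]+\delta\lesssim\delta$. On that interval, \eqref{linest} and \eqref{lipschitz} therefore give
\[
\|u-\tilde u\|_Y\lesssim\|N(u)-N(\tilde u)\|_F\lesssim\delta\,\|u-\tilde u\|_Y.
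\]
Thus $\tilde u=u$ on $[0,T_*]$. Then $\varphi(T_*)=0$, which forces $T_*=T$. \qed

\subsection{Proof of Theorem \ref{T2}}
By \eqref{S}, the solution satisfies $\|u\|_{Y_0}\lesssim\sqrt{\eta_0}$ and $\|u\|_{Y_1}\lesssim\sqrt{M_0}$ on $(0,\infty)$. Since $E_s[u]$ is continuous, $E_s[u](t)\le e^{-2\omega t}\|u\|_{Y_s}^2$ for every $t\ge0$. \qed

\end{document}
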